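# An exact merging rule for training stable shallow and deep models of interacting neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-step inference builds a model of a neuronal population from two separately trained parts: a predictor of the mean response and a set of coupling filters. The parts are currently joined by an approximation, the stability of the result is only observed, and the couplings are learned from repeated stimuli. Here we derive a closed-form merging rule that is exact. For every stimulus model and all coupling values, the merged network has exactly the predicted mean response, and its expected activity returns to that response one filter length after any burst. The probability of prolonged self-excitation decays geometrically, at a rate independent of the couplings, which no choice of drive achieves in the classical model. The new model also obeys an exact identity for weighted correlograms. Under a sparse-firing condition, this gives couplings at the parametric rate, either from two repetitions or from an unrepeated stimulus, with a bias only quadratic in the error of the stimulus model. All results are theoretical.

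## 1 Introduction

Since the work of Truccolo et al. [1] and Pillow et al. [2], the generalized linear model (GLM) has been a standard description of correlated spiking. Mahuas et al. [3] showed that its couplings absorb stimulus correlations when all parameters are fitted together. They proposed to learn the couplings and the stimulus model separately and to merge them afterwards. On retinal data this improved noise correlations, removed self-excitation, and made room for deep convolutional networks (CNNs) [4]. Three difficulties remain.

The first is that the merge is approximate, so adding couplings changes the peristimulus time histogram (PSTH) that the stimulus model was trained to predict. Bellec et al. [5] instead penalize PSTH and correlation errors through a differentiable simulator, and report better noise correlations on the same recordings. Their guarantees concern a global optimum on the training stimulus. Marginalized transition models [6] enforce the mean exactly, but require a sum over spike histories. Recent flow-matching generators [7] capture shared variability, but their mean must be estimated by sampling.

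The second is that stability is not guaranteed. Existing approaches diagnose instability approximately [8, 9] or penalize it during training [10]. Rigorous stability theorems restrict the filters or the nonlinearity [11, 12].

The third is the need for repeated data, which Ref. [3] identifies as its main drawback.

In this paper we address all three by changing one term of the merged model. The correction subtracted from the couplings becomes a function of the presynaptic firing probability *on the current trial*. We prove that the PSTH is then exact (Theorem 1) and that self-excitation is bounded uniformly over all couplings (Theorem 2). We then show how to infer the couplings with or without repetitions (Theorems 3 and 4).

The construction has precedents outside this literature:

- Writing a conditional mean as a product of mean-one factors is the multiplicative Doob decomposition, which underlies Robins' structural nested mean models [13].
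- Calibrating a model through martingale forecasts is the principle of forward variance models [14].
- Past residuals enter the log-rate in GLARMA models [15], though without an exact mean.
- Prescribed margins are available from dichotomized Gaussians [16] and from vine copulas [17, 18], which are our closest relatives.

Our contributions are the closed-form GLM version of these ideas, its separation from the classical GLM in terms of stability, and the correlogram identity with its estimator.

## 2 Recordings

We analyse no data, and consider recordings of the kind used in Ref. [3]: $N$ cells observed over $T$ time bins. The stimulus is held fixed in all expectations, and repetitions are independent.

A *site* $a=(i,t)$ is a cell and a bin. Its spike count is $n_a$, and $y_a=\mathbf 1\{n_a\ge1\}$. We order sites by time and then by cell, writing $c\prec a$. The symbol $\mathcal F_a$ denotes the counts at all sites before $a$. The history before the first bin is empty.

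## 3 Generalized linear model

Given $\mathcal F_a$, the count $n_a$ is Poisson with mean $\lambda_a$. In the classical GLM,

$$\lambda_a=\exp\Big\{h_a+\sum_{c\prec a}J_{ac}\,n_c\Big\},\tag{1}$$

where the drive $h_a$ depends only on the stimulus. For $a=(i,t)$ and $c=(j,s)$, the coupling is $J_{ac}=J_{ij}(t-s)$ if $1\le t-s\le L$, and zero otherwise. An absolute refractory period corresponds to $J_{ii}(\tau)=-\infty$.

Let $r_a$ be the PSTH given by a stimulus model. Apart from a term for refractoriness, the merged model of Ref. [3] is

$$\lambda_a=r_a\exp\Big\{\sum_{c\prec a}J_{ac}\,(n_c-r_c)\Big\}.\tag{2}$$

## 4 Failure of corrections that depend only on the stimulus

Equation (2) is Eq. (1) with a particular drive. One might hope for a better drive, obtained for example by refitting the stimulus model with the couplings fixed. Two small networks show the limits of this idea (proof in Suppl. sect. S1).

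**Proposition 1.**

(a) *In a chain of three cells $c\to b\to a$ with two positive couplings, Eq. (1) gives $\mathbb E\,n_a=\infty$ for every finite drive.*

(b) *Take one cell with $L=1$, a constant drive and a coupling $J>0$ acting on $y$ instead of $n$. If its stationary mean count is $r$, then runs of consecutive active bins have mean length at least $(re^{J})^{1/2}$. With the drive of Eq. (2) and a target $0<r<1$, the fraction of active bins tends to one as $J\to\infty$.*

Part (a) is caused by unbounded counts, and disappears when couplings act on $y$. We adopt that convention from now on. It changes nothing on histories with at most one spike per bin.

Part (b) is more serious. Even a drive that reproduces the PSTH perfectly allows bursts of unbounded mean duration. The correction must therefore respond to what happens during the trial.

## 5 An exact two-step approach

*Merging rule.* Let $\theta_{ac}=e^{J_{ac}}-1\in[-1,\infty)$, and let $\pi_c=1-e^{-\lambda_c}$ be the probability that site $c$ is active given its past. We define

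$$\boxed{\;\lambda_a=r_a\prod_{c\prec a}F_{ac},\qquad F_{ac}=\frac{1+\theta_{ac}\,y_c}{1+\theta_{ac}\,\pi_c}\;}\tag{3}$$

For finite couplings this reads

$$\log\lambda_a=\log r_a+\sum_{c\prec a}\big[J_{ac}y_c-\log(1+\theta_{ac}\pi_c)\big].$$

Thus $\log(1+\theta_{ac}\pi_c)$ replaces the term $J_{ac}r_c$ of Eq. (2). The recursion is explicit and has no additional parameters. Simulation and the exact likelihood both cost $O(N^2L)$ operations per bin, as for Eq. (1).

The essential property is that $\mathbb E[F_{ac}\mid\mathcal F_c]=1$. It remains true if $\theta_{ac}$ depends on the stimulus and on the indicators before $c$. We allow this generality in Theorems 1 and 2.

**Theorem 1 (exact merge).** *Take any $r\ge0$ and any couplings, including absolute refractory periods.*

(a) *For $c\preceq a$,*

$$\mathbb E[n_a\mid\mathcal F_c]=r_a\prod_{c'\prec c}F_{ac'}.\tag{4}$$

*In particular $\mathbb E\,n_a=r_a$. Moreover, for $a=(i,t)$,*

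$$\mathbb E[n_a\mid\text{all activity up to bin }t-L-1]=r_a.\tag{5}$$

(b) *A spike at $c$ multiplies the expected count at $a$ by $e^{J_{ac}}$, relative to no spike, whatever happened before $c$.*

(c) *Conversely, consider any conditionally Poisson network whose rates are positive functions of earlier indicators. It has exactly one representation (3), with $r$ its PSTH and with couplings that may depend on history and have unbounded range.*

(d) *Two cells that are not coupled to each other, and receive no coupling from a common cell, have zero noise correlation at every lag.*

The proof is in Suppl. sect. S2. Part (c) shows that the correction is forced: within this class, Eq. (3) is the only network with PSTH $r$ and property (b). Part (d) holds however strong the stimulus correlations are.

*Filter inference.* The stimulus model is trained without couplings, as in Ref. [3]. For a candidate $\hat r$, the expected objective is $\sum_a(r_a\log\hat r_a-\hat r_a)$, which is maximal at $\hat r=r$. This step therefore targets exactly the quantity that Eq. (3) needs.

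*Relation to the earlier correction.* At $J_{ac}=-\infty$ the factor becomes $e^{\lambda_c}\mathbf 1\{n_c=0\}$. This is the refractory correction of Ref. [3], with the actual rate in place of the PSTH, so their two corrections become one formula.

The change is also small when firing is sparse. Suppose that

$$\sum_{j,\tau}|J_{ij}(\tau)|\le B\quad\text{for every }i.\tag{6}$$

On every history, the log-rates of Eqs. (2) and (3), both written with indicators, then differ by at most $e^{2B}\max_c r_c$ (Suppl. sect. S2).

## 6 The merged model is stable for all couplings and stimuli

Equation (5) holds after any history, however extreme. To turn it into a bound on bursts, we cut time into blocks of $L$ bins. Let $S_k$ be the spike count of a fixed group of cells in block $k$. Let $R_k>0$ be at least the sum of $r_a$ over the same sites. For $K>1$, call the block *excited* if $S_k\ge KR_k$.

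**Theorem 2 (no sustained self-excitation).** *The following hold for every $N$, every $r$ and all couplings.*

(a) *Given any activity up to the end of a block, the probability that the next $2m$ blocks are all excited is at most $K^{-m}$.*

(b) *For $1/K<f\le1$, the probability that at least a fraction $f$ of $2m$ consecutive blocks is excited is at most $2e^{-m\,\mathrm{kl}(f,1/K)}$. Here $\mathrm{kl}$ is the binary Kullback–Leibler divergence.*

*The bound in (a) is sharp up to a constant in the base: for each $K$ and $m$, some network has probability at least $(0.39/K)^m$.*

The proof is in Suppl. sect. S3. With the 40 ms filters of Ref. [3], the probability that a given 400 ms interval is excited throughout at tenfold the predicted rate is at most $10^{-5}$.

For the single cell of Proposition 1(b), with $r<1$, runs now have mean length at most $2/(1-r)$ for every $J$. In the classical GLM this length diverges with $J$, even with a perfectly calibrated drive.

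Theorems 1 and 2 do not assume that the parameters are correct. Couplings may be poorly estimated, or taken from another stimulus ensemble as in the exchange experiments of Ref. [3]. This can change the noise correlations, but it can neither change the PSTH nor violate Theorem 2.

## 7 Coupling inference with two repetitions or none

We now assume that the data follow Eq. (3), with unknown $r$ and fixed filters satisfying Eq. (6).

The correlogram of two sites mixes their direct coupling with the effect of shared presynaptic spikes. We remove the second contribution with weights that involve only the observed counts.

Put $\phi_{ac}=1-e^{-J_{ac}}$. For a candidate value $\psi$ of $\phi$, and sites $b\prec a$ separated by $1$ to $L$ bins, define

$$X_{ab}(\psi)=n_an_b\big(1-\psi_{ab}\mathbf 1\{n_b=1\}\big)W_{ab}(\psi),$$

$$W_{ab}(\psi)=\prod_{c\prec b}\big(1+\psi_{ac}\psi_{bc}(-1)^{n_c}y_c\big).\tag{7}$$

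**Theorem 3 (correlogram identity).** *For any rates and any finite couplings, with $b$ in bin $s$,*

$$\mathbb E\big[X_{ab}(\phi)\mid\text{all activity up to bin }s-L-1\big]=r_ar_b.$$

The proof is in Suppl. sect. S4. It remains to estimate $r_ar_b$.

*With two repetitions*, let $n'$ be the second trial and set $D_{ab}=n_an'_b$. This is the classical shift predictor [19].

*Without repetitions*, let $\hat r$ be any stimulus model trained on independent data, and set

$$D_{ab}=n_a\hat r_b+\hat r_an_b-\hat r_a\hat r_b.$$

This is a first-order bias correction, as in debiased machine learning [20].

*Algorithm.* Choose a set $\mathcal S\subset\{L+1,\dots,T-L\}$ of $m$ bins, independently of the analysed spikes. For a coupling $k=(i,j,\tau)$, write $a=(i,s+\tau)$ and $b=(j,s)$, and compute

$$G_k(\psi)=\sum_{s\in\mathcal S}\big[X_{ab}(\psi)-D_{ab}\big],\qquad A_k=\sum_{s\in\mathcal S}n_a\mathbf 1\{n_b=1\}.$$

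Starting from $\psi^{(0)}=0$, iterate

$$\psi^{(p+1)}=\Pi\big(\psi^{(p)}+G(\psi^{(p)})/A\big),\qquad J^{(p)}=-\log(1-\psi^{(p)}).\tag{8}$$

The division is coordinatewise. The map $\Pi$ shrinks all coordinates towards zero by the smallest common amount for which Eq. (6) holds. The first step is a normalized, shift-corrected correlogram, and later steps remove shared input.

**Theorem 4 (inference).** *Suppose that, for every $s\in\mathcal S$, both $r$ and $\hat r$ are at most $\rho\le e^{-B}$ in bins $s,\dots,s+L$. For $0<\delta<1$, put*

$$\ell=\log\frac{4NLm}{\delta},\qquad \eta=\rho\sqrt{m\ell}+\ell^3,\qquad P=\min_k\sum_{s\in\mathcal S}r_ar_b.$$

*Let $\Delta=0$ with two repetitions. Without repetitions, let*

$$\Delta=\max_k\Big|\sum_{s\in\mathcal S}(\hat r_a-r_a)(\hat r_b-r_b)\Big|.$$

*There is a constant $C$, depending only on $B$ and $L$, such that with probability at least $1-\delta$:*

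(a) *The true couplings satisfy $\max_k|G_k(\phi)|\le C\eta+\Delta$.*

(b) *If in addition $P\ge C\eta$, and $r\le e^{-11B}/72$ in the $L$ bins preceding each $s\in\mathcal S$, then for every $p$*

$$\max_k|J^{(p)}_k-J_k|\le C\,\frac{\eta+\Delta}{P}+e^{2B}2^{-p}.\tag{9}$$

The proof is in Suppl. sect. S5. It uses no stationarity or smoothness of the stimulus, and no knowledge of which cells are connected. The condition in (b) asks only that the selected bins follow quiet periods, as at response onsets. Rates elsewhere are unrestricted.

To read Eq. (9), suppose that $P$ is of order $m\rho^2\ge\ell^5$ and that $|\hat r-r|\le\alpha\rho$. The error is then

$$O\big(\sqrt{\ell/P}+\alpha^2\big).$$

Errors of the stimulus model enter only at second order, and not at all with two repetitions.

The square-root rate cannot be improved. At $J=0$, even with $r$ known, the score of one coupling is $\sum(n_a-r_a)(y_b-\pi_b)$, summed over the recording. Its variance, the Fisher information, is at most $\sum r_ar_b$.

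Quiet periods are needed for our bound, but not for identifiability. One trial suffices in principle, with no stimulus model at all. Define $g_Q(n)=(-1)^{n+1}n!\binom Qn$ for $1\le n\le Q$, and $g_Q(n)=0$ otherwise.

**Proposition 2.** *Suppose that $0<r_{\min}\le r_a\le e^{-B}$ at all sites, with $r$ otherwise arbitrary. Put $m=T-L$ and $Q=\lfloor\log m/(2\log\log m)\rfloor$. Then for every coupling $k$, as $T\to\infty$,*

$$\frac{\sum_{s=1}^m n_a\,g_Q(n_b)}{\sum_{s=1}^m n_a\mathbf 1\{n_b=0\}}\longrightarrow e^{J_k}\quad\text{in probability}.$$

The proof, in Suppl. sect. S6, uses an extrapolation of Good–Toulmin type [21]. This estimator converges slowly and relies on Poisson statistics in multi-spike bins. We offer it as an identifiability result and do not recommend it for data.

## 8 Deep models inherit the guarantees

Since $r$ is arbitrary, a trained CNN can be inserted in Eq. (3) without retraining. Its mean predictions are preserved on every stimulus, including those it has never seen.

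The couplings can be deep as well. A recurrent network may read the stimulus and the indicators before $c$, and output $\theta_{ac}\ge-1$ for the next $L$ bins. Theorems 1 and 2 then hold for every value of its weights. This gives a way to combine stimulus and spike inputs in a deep model, a difficulty raised in Ref. [3].

The same freedom provides a hard ceiling $\lambda_a\le Kr_a$. At each $c$, move $\theta_{ac}$ towards zero just enough that the running product in Eq. (4) stays at most $Kr_a$ for both values of $y_c$. This is always possible, since $\theta_{ac}=0$ leaves the product unchanged. The PSTH remains exact.

If $Kr_a<1$ at all sites, one can then use binary spikes, with $\pi_a=\lambda_a$. The proofs of Theorems 1(a) and 2(a,b) are unchanged.

| Approach | Prescribed PSTH | Burst bound for all couplings | Couplings with an imperfect stimulus model |
|---|---|---|---|
| Joint likelihood [2] | no | no | biased [3] |
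| Two-step [3] | approximate | no | needs repetitions |
| Simulation penalties [5, 10] | not guaranteed on new stimuli | none proved | no error bound |
| Marginalized GLM [6] | exact, by summing over histories | no | not addressed here |
| Eq. (3) | exact, in closed form | yes | Theorem 4 |

**Table 1: Guarantees of GLM-based approaches.** The table compares mathematical properties, not performance on recordings.

## 9 Discussion

We have shown that the two parts of a two-step model can be merged exactly. Preservation of the PSTH and the absence of sustained self-excitation were empirical findings for particular fits. With Eq. (3) they hold for all parameters and all stimuli. Proposition 1 shows that no adjustment of the classical drive gives the same protection.

The price is a change of model. Our $J$ measures the total effect of a spike on a later count, including indirect paths. Noise correlations vanish beyond $L$ bins, so slow fluctuations require longer filters. If a PSTH is too high to be compatible with the refractory period, the model reaches it through multi-spike bins, or, under the ceiling, by relaxing refractoriness. Whether Eq. (3) fits recordings as well as Refs. [3, 5] remains to be tested.

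The inference results are less complete than the generative ones. Theorem 4 assumes a well-specified model and finite couplings. Its quiet-period threshold is exponentially small in $B$, and far below realistic firing rates. Above that threshold the estimating equations remain valid, by part (a), but we have not proved that the iteration finds the right solution.

In addition, the coupling step of Ref. [3] reduces to a Cox partial likelihood [22], which is concave and also usable with two repetitions. The gain of Theorem 4 is therefore in the unrepeated case, and in providing an error bound for a model that satisfies Theorems 1 and 2. Extending that bound to realistic rates is the main open problem.

## Broader Impact

Spiking models are candidates for driving retinal prostheses and other closed-loop devices, where runaway activity would be harmful. Bounds that hold for all fitted parameters may help in designing such systems. They concern the model only, and do not replace experimental validation.

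## S1 Failure of the classical model

*Proposition 1(a).* Put $u=e^{h}$ at each site. The Poisson generating function gives

$$\mathbb E\,n_a=u_a\sum_{n\ge0}\frac{e^{-u_c}u_c^n}{n!}\exp\big\{(e^{J_{ab}}-1)u_be^{J_{bc}n}\big\}.$$

The last factor grows doubly exponentially in $n$, so the series diverges.

*Proposition 1(b).* The rate is $u=e^h$ after a silent bin and $v=ue^J$ after an active one. The indicators form a two-state Markov chain, whose active runs have mean length $e^v$. Its stationary probability $p$ of being active satisfies

$$pe^{-v}=(1-p)(1-e^{-u})\le u.$$

Hence

$$r=(1-p)u+pv\le u(1+ve^v)=e^{-J}(v+v^2e^v)\le e^{-J}e^{2v}.$$

The last step uses $ve^{-v}+v^2\le1+v^2\le e^v$. This proves $e^v\ge(re^J)^{1/2}$.

For Eq. (2) we have $u=re^{-Jr}$ and $v=re^{J(1-r)}$. Then $p/(1-p)=(1-e^{-u})e^v\to\infty$, because $e^v$ grows doubly exponentially in $J$. ∎

## S2 Exactness of the merge

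All rates are finite functions of finitely many indicators. Thus $\pi_c<1$, the denominators in Eq. (3) are positive, and all expectations exist.

*Theorem 1(a).* Both $\theta_{ac}$ and $\pi_c$ are determined by $\mathcal F_c$, and $\mathbb E[y_c\mid\mathcal F_c]=\pi_c$. Hence $\mathbb E[F_{ac}\mid\mathcal F_c]=1$.

Start from $\mathbb E[n_a\mid\mathcal F_a]=\lambda_a$ and average over the preceding sites in reverse order. Each step removes one factor, which gives Eq. (4). Equation (5) follows because $F_{ac}=1$ for sites more than $L$ bins before $a$.

*Theorem 1(b).* Apply Eq. (4) at the site following $c$. The outcome at $c$ enters only through the numerator of $F_{ac}$, which is $e^{J_{ac}}$ if $y_c=1$ and $1$ otherwise.

*Theorem 1(c).* Let $q=\mathbb E[n_a\mid\mathcal F_c]$. Let $q_1$ and $q_0$ be its updated values after observing $y_c=1$ and $y_c=0$. They are positive functions of earlier indicators.

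Define $\theta_{ac}=q_1/q_0-1$. Then

$$q=\pi_cq_1+(1-\pi_c)q_0=q_0(1+\theta_{ac}\pi_c),$$

so the updated value is $qF_{ac}$. Multiplying these updates from the first site up to $a$ leads from $\mathbb E\,n_a$ to $\lambda_a$, which is Eq. (3). Parts (a) and (b) give uniqueness.

*Theorem 1(d).* Take $b\prec a$, one in each cell. Since $F_{ab}=1$, Eq. (4) gives

$$\mathbb E[n_an_b]=r_ar_b\,\mathbb E\prod_{c\prec b}F_{ac}F_{bc}.$$

At each $c$, one of the two factors is identically one. Backward averaging gives $\mathbb E[n_an_b]=r_ar_b$. ∎

*Bounds under Eq. (6).* The numerator and denominator of $F_{ac}$ both lie between $1$ and $e^{J_{ac}}$. Therefore, on every history,

$$e^{-B}r_a\le\lambda_a\le e^Br_a.\tag{S1}$$

The same bounds hold for the partial products in Eq. (4).

We also have $|\log(1+\theta\pi)|\le\pi(e^{|J|}-1)$ and $\sum_c(e^{|J_{ac}|}-1)\le e^B-1$. The log-rates of Eqs. (2) and (3) thus differ by at most

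$$\big[B+e^B(e^B-1)\big]\max_cr_c\le e^{2B}\max_cr_c.$$

## S3 Bounds on self-excitation

Every site of block $k$ is more than $L$ bins after the end of block $k-2$. By Eq. (5) and Markov's inequality,

$$\Pr(\text{block }k\text{ is excited}\mid\text{blocks up to }k-2)\le1/K.\tag{S2}$$

Applying this to every second block proves Theorem 2(a).

For (b), split the blocks by parity. In one of the two classes, at least $fm$ blocks must be excited. By Eq. (S2), the number $M$ of excited blocks in a class satisfies

$$\mathbb E\,e^{xM}\le(1-1/K+e^x/K)^m\quad\text{for }x\ge0.$$

Chernoff's bound and a union over the two classes give the claim.

For sharpness, take one cell with $L=1$ and $R_k=r=1/K$, so that excited means active. Along the path with all bins active, $\lambda_1=r$, and $\lambda_{t+1}\to r/\pi_t$ as $J\to\infty$.

Put $\gamma=1-1/e$, so that $1-e^{-x}\ge\gamma\min(1,x)$. Since $\lambda_t\ge r$ on this path, $\pi_t\ge\gamma r$. In the limit,

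$$\pi_t\pi_{t+1}\ge\gamma\min(\pi_t,r)\ge\gamma^2r.$$

As $\gamma^2>0.39$, the first $2m$ bins are all active with probability at least $(0.39\,r)^m$ for $J$ large enough. ∎

For this cell, Theorem 2(a) also shows that a run has length at least $2m+1$ with probability at most $r^m$. Its mean length is therefore at most $2\sum_{m\ge0}r^m=2/(1-r)$.

## S4 The correlogram identity

Note that $(1+\theta)\phi=\theta$. By Eq. (4), we can replace $n_a$ in $X_{ab}(\phi)$ by $r_aF_{ab}\prod_{c\prec b}F_{ac}$ without changing the conditional expectation.

We first average over site $b$:

$$\mathbb E\big[F_{ab}\,n_b(1-\phi_{ab}\mathbf 1\{n_b=1\})\mid\mathcal F_b\big]=\frac{(1+\theta_{ab})\lambda_b-\theta_{ab}\lambda_be^{-\lambda_b}}{1+\theta_{ab}\pi_b}=\lambda_b.$$

Writing $w_c$ for the factors of $W_{ab}(\phi)$, we obtain

$$\mathbb E[X_{ab}(\phi)\mid\mathcal F_b]=r_ar_b\prod_{c\prec b}F_{ac}F_{bc}w_c.$$

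Now fix $c$, and abbreviate $\theta=\theta_{ac}$, $\theta'=\theta_{bc}$ and $\pi=\pi_c$. For a Poisson count,

$$\mathbb E[(-1)^{n_c}y_c\mid\mathcal F_c]=e^{-2\lambda_c}-e^{-\lambda_c}=-\pi(1-\pi).$$

It follows that

$$\begin{aligned}\mathbb E\big[(1+\theta y_c)(1+\theta'y_c)w_c\mid\mathcal F_c\big]&=1-\pi+\pi(1+\theta)(1+\theta')-\theta\theta'\pi(1-\pi)\\&=(1+\theta\pi)(1+\theta'\pi).\end{aligned}$$

Each factor $F_{ac}F_{bc}w_c$ therefore has conditional mean one. It is identically one before bin $s-L$. Backward averaging proves Theorem 3. ∎

## S5 Error of the coupling estimator

Throughout, $C$ denotes constants depending only on $B$ and $L$. For cell $l$ and lag $1\le\sigma\le L$, consider the triple count $\sum_{s\in\mathcal S}n_an_b\,y_{(l,s-\sigma)}$. Let $H_k$ be its maximum over $l$ and $\sigma$.

*Step 1: a deterministic contraction.* Let $\psi$ satisfy Eq. (6), and put $\omega=\|\psi-\phi\|_\infty$. For both $\phi$ and $\psi$, the absolute values of the entries into any one site sum to at most $e^B$. Also

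$$1+|\phi_{ac}\phi_{bc}|\le e^{|J_{ac}|+|J_{bc}|},$$

and similarly for $\psi$. Any partial product of $W_{ab}$ is therefore at most $e^{2B}$ in absolute value. Telescoping the products gives

$$|W_{ab}(\phi)-1|\le e^{2B}\sum_cy_c|\phi_{ac}\phi_{bc}|,$$

$$|W_{ab}(\psi)-W_{ab}(\phi)|\le e^{4B}\omega\sum_cy_c\big(|\phi_{ac}|+|\psi_{bc}|\big),$$

where $c$ runs over bins $s-L,\dots,s-1$.

With $I=\mathbf 1\{n_b=1\}$, we have the identity

$$\begin{aligned}G_k(\psi)-G_k(\phi)+(\psi_k-\phi_k)A_k={}&\sum_sn_an_b(1-\psi_kI)\big[W_{ab}(\psi)-W_{ab}(\phi)\big]\\&-(\psi_k-\phi_k)\sum_sn_aI\big[W_{ab}(\phi)-1\big].\end{aligned}$$

Since $|1-\psi_kI|\le e^B$, the right side is at most $(2e^{6B}+e^{4B})H_k\omega$ in absolute value. Define

$$\kappa=3e^{6B}\max_k\frac{H_k}{A_k},\qquad\xi=\max_k\frac{|G_k(\phi)|}{A_k}.$$

Then $z=\psi+G(\psi)/A$ satisfies $\|z-\phi\|_\infty\le\xi+\kappa\omega$.

Shrinking each coordinate of $z$ by $\|z-\phi\|_\infty$ puts it between zero and the corresponding coordinate of $\phi$. The resulting point satisfies Eq. (6), so $\Pi$ shrinks by no more than this amount. Hence $\|\Pi z-\phi\|_\infty\le2(\xi+\kappa\omega)$.

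If $\kappa\le1/4$, induction gives

$$\|\psi^{(p)}-\phi\|_\infty\le4\xi+e^B2^{-p}.\tag{S3}$$

*Step 2: conditional means.* Let $\mathcal G_s$ be the activity up to bin $s-L-1$, in both trials if there are two. By Theorem 3 and Eq. (5), $\mathbb E[X_{ab}(\phi)-D_{ab}\mid\mathcal G_s]$ equals zero with two repetitions. Without repetitions it equals $(\hat r_a-r_a)(\hat r_b-r_b)$.

By Eq. (S1), $\lambda\le1$ in bins $s,\dots,s+L$. Successive conditioning gives

$$\mathbb E[n_aI\mid\mathcal G_s]\ge e^{-2B-1}r_ar_b,\qquad\mathbb E[n_an_by_c\mid\mathcal G_s]\le e^{3B}r_ar_br_c.\tag{S4}$$

*Step 3: fluctuations.* Let $Z_s$ be any one of $X_{ab}(\phi)-D_{ab}$, $n_aI$ or $n_an_by_c$. There are at most $3N^3L^2$ such sequences. Each $Z_s$ is determined by bin $s+L$. Moreover $\mathbb E[Z_s^2\mid\mathcal G_s]\le C\rho^2$, since a Poisson count with $\lambda\le1$ has second moment at most $2\lambda$.

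Such a count exceeds $2\ell+2$ with conditional probability at most $e^{-2\ell}$. Set $Z_s$ to zero whenever $n_a$, $n_b$ or $n'_b$ exceeds this level. This truncation has three properties:

- It changes nothing, except on an event of probability at most $4NLm\,e^{-2\ell}\le\delta/4$.
- It changes each conditional mean by at most $Ce^{-\ell}\le C/m$, by Cauchy–Schwarz.
- The truncated terms are bounded by $C\ell^2$.

Split $\mathcal S$ into residue classes modulo $2L+1$. Within a class, the truncated terms, centred given $\mathcal G_s$, are martingale differences.

We use Freedman's inequality [23] in the following form. If martingale differences are bounded by $M$, and their conditional variances sum to at most $V$, then their sum exceeds $\sqrt{2Vx}+2Mx/3$ in absolute value with probability at most $2e^{-x}$.

Take $x=3\ell$, $V=Cm\rho^2$ and $M=C\ell^2$. A union bound over sequences and classes costs at most $18N^3L^3e^{-3\ell}\le\delta/2$. With probability at least $1-\delta$, therefore,

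$$\Big|\sum_{s\in\mathcal S}\big(Z_s-\mathbb E[Z_s\mid\mathcal G_s]\big)\Big|\le C_1\eta\quad\text{for all the sequences},\tag{S5}$$

for some $C_1=C_1(B,L)$. Together with Step 2, this proves Theorem 4(a).

*Step 4: conclusion.* Put $P_k=\sum_sr_ar_b\ge P$. Choose the constant of the theorem large enough that $P\ge C\eta$ implies $C_1\eta\le e^{-8B}P/72$. Equations (S4) and (S5), with $r_c\le e^{-11B}/72$, give

$$A_k\ge e^{-2B}P_k\Big(\frac1e-\frac1{72}\Big)\ge\frac{e^{-2B}P_k}{3},\qquad H_k\le\frac{e^{-8B}P_k}{36}.$$

Thus $\kappa\le1/4$ and $\xi\le3e^{2B}(C_1\eta+\Delta)/P$. The map $\psi\mapsto-\log(1-\psi)$ has derivative at most $e^B$ on the allowed range. Equation (S3) now gives Eq. (9). ∎

## S6 Identification from one trial

By Eq. (S1), all rates lie in $[\lambda_-,1]$, where $\lambda_-=e^{-B}r_{\min}$. Put $q=\mathbb E[n_a\mid\mathcal F_b]$. Equation (4) gives

$$v_s:=\mathbb E[n_a\mathbf 1\{n_b=0\}\mid\mathcal F_b]=\frac{qe^{-\lambda_b}}{1+\theta_{ab}\pi_b},$$

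and $v_s\in[\lambda_-/e,1]$. Since $\sum_ng_Q(n)\lambda^n/n!=1-(1-\lambda)^Q$, it also gives

$$u_s:=\mathbb E[n_ag_Q(n_b)\mid\mathcal F_b]=e^{J_k}v_s\big[1-(1-\lambda_b)^Q\big].$$

Hence

$$\Big|\frac{\sum_su_s}{\sum_sv_s}-e^{J_k}\Big|\le e^B(1-\lambda_-)^Q\to0.$$

It remains to control the fluctuations. Using $\Pr(n_b=n)\le1/n!$,

$$\mathbb E[n_a^2g_Q(n_b)^2]\le2\sum_{n=1}^Qn!\binom Qn^2\le2(4Q)^Q\le2\sqrt m$$

for large $m$. The centred terms $n_ag_Q(n_b)-u_s$ are uncorrelated when their values of $s$ differ by more than $L$. Their sum therefore has variance $O(m^{3/2})$.

The centred denominator has variance $O(m)$ by the same argument. Both fluctuations are $o(m)$ in probability, while $\sum_sv_s\ge m\lambda_-/e$. This proves Proposition 2. ∎
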